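# High-Order Syncopated Dynamical Decoupling with Nearly Optimal Pulse Counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical decoupling (DD) scheduled by graph coloring suppresses crosstalk at a cost independent of the number of qubits. For noncommuting couplings, however, existing schedules remove only the lowest orders in the coupling strength. In this work we cancel all errors through any fixed order $K$. For static one- and two-qubit terms of general form on a graph of chromatic number $\chi$, we show that $O(\chi^{\lceil K/2\rceil+1/2})$ layers of Pauli pulses suffice and that $\Omega(\chi^{\lceil K/2\rceil})$ can be necessary. When the environment has its own dynamics, we give explicit order-$K$ sequences whose length is nearly linear in the size of the decoupling group. They take $4^n\,\mathrm{poly}(n)$ layers for arbitrary noise on $n$ qubits, compared with $(K+1)^{2n}$ for nested Uhrig DD. For dephasing with all-to-all ZZ crosstalk they are optimal up to logarithmic factors. All results are analytical and assume ideal pulses.

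## I. Introduction

Dynamical decoupling protects idle qubits by applying pulses that average unwanted terms out of the Hamiltonian [1]. On a multi-qubit processor, these terms include crosstalk as well as coupling to the environment.

Crosstalk can survive when coupled qubits are pulsed in unison. Evert *et al.* [2] organized the remedies under the name *syncopation*. They found sequences that cancel static two-qubit couplings of general form to first order, and assigned sequences to qubits by coloring the crosstalk graph, with a stated cost of $2^\chi$ for ZZ crosstalk.

This approach has since been improved in several ways. Chromatic-Hadamard DD (CHaDD) [3] reaches first order for all one- and two-qubit terms in $O(\chi)$ steps, and mirroring it gives second order. Ref. [4] extends coloring to $k$-local terms using codes, and Ref. [5] lowers the pulse density. Kim and Marvian [6] use $O(\chi K)$ pulses to obtain an error $O(JT^{K+1})+O(J^2T^2)$, where $J$ is the coupling strength and $T$ the duration. Only the part linear in $J$ is suppressed to high order, whereas the residual error of static crosstalk is entirely nonlinear in $J$. Nested Uhrig DD (NUDD) [7] cancels all terms through order $K$, but uses $(K+1)^r$ intervals for a decoupling group with $r$ generators [8].

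Here, we cancel all terms through order $K$ and nearly determine the cost of doing so. Table I summarizes the results. Throughout, $K\ge3$ is fixed, implied constants may depend on $K$, and

$$m=\lceil K/2\rceil,\qquad \kappa=2m-1 .$$

**Table I.** Sequence lengths. $\tilde O$ hides logarithmic factors, and $\Delta$ is the maximum degree of the graph.

| Scheme | Noise | Error | Length | Lower bound |
|---|---|---|---|---|
| CHaDD [3] | two-qubit | $T^2$ | $O(\chi)$ | |
| Ref. [6] | two-qubit | $JT^{K+1}+J^2T^2$ | $O(\chi K)$ | |
| NUDD [7] | arbitrary | $T^{K+1}$ | $(K+1)^{2n}$ | |
| Theorems 1, 2 | static two-qubit | $T^{K+1}$ | $O(\chi^{m+1/2})$ | $\Omega(\chi^m)$ |
| Corollary 3.1(a) | arbitrary | $T^{K+1}$ | $O(4^n n^{(m-1)^2})$ | $4^n$ |
| Corollary 3.1(b) | Z and ZZ, common bath | $T^{K+1}$ | $\tilde O(n^\kappa)$ | $\Omega(n^\kappa)$ |
| Corollary 3.1(c) | two-qubit, local baths | $T^{K+1}$ | $\tilde O(\Delta^\kappa)$ | |

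Several ingredients come from earlier work. High-order product formulas require backward evolution [9], an obstacle discussed for pulse sequences in Ref. [10]. Approximating backward evolution by omitting one step of a decoupling cycle is an established idea [11–13]. Reaching group elements with forward steps only is a classical controllability question on nilpotent groups [14], and our concern is the number of steps. We also use concatenation [15], orthogonal arrays from BCH codes [16], and dimension counting in the style of Rao's bound [17]. To our knowledge, the two constructions below and the lower bounds beyond first order are new.

## II. Sequence design for high-order decoupling

### A. DD design in word representation

Let $G$ be the crosstalk graph and

$$H=I\otimes H_B+\sum_a P_a\otimes B_a . \tag{1}$$

Unless stated otherwise, $P_a$ runs over all one-qubit Pauli operators and all two-qubit Pauli operators on edges of $G$. The bath operators are bounded, Hermitian and unknown. We call $H$ *static* if $H_B=0$. This includes scalar couplings $B_a$, the crosstalk model of Ref. [2].

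A sequence of *length* $L$ consists of Pauli strings $g_1,\dots,g_L$, called frames, and time fractions $\delta_l\ge0$ that sum to one. It uses at most $L+1$ layers of instantaneous single-qubit $\pi$ pulses and produces

$$U(T)=\prod_l e^{-iT\delta_l\,g_l^\dagger Hg_l}.$$

It has *order* $K$ if $U(T)=I\otimes U_B(T)+O(T^{K+1})$ for every $H$ in the model.

We represent $-ig^\dagger Hg$ by a noncommuting symbol $h_g$ of degree one, and discard all terms of degree above $K$. A sequence is then a *positive word*, meaning a product of factors $e^{th_g}$ with $t\ge0$. We write $A^{(k)}$ for the degree-$k$ part of $A$. For $s\ge0$, the dilation $D_s$ multiplies $A^{(k)}$ by $s^k$. It rescales all durations, so it preserves positivity. We use the standard fact that the logarithm of a palindromic word has only odd-degree terms.

### B. Syncopation by dropping a beat

By Theorem 2 of Ref. [3], there are $N\le2(3\chi+5)$ frames, each uniform on every color class, that average every static $H$ to zero. For static noise we may therefore work with symbols obeying

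$$h_1+\dots+h_N=0 . \tag{2}$$

Let $\ell=2N$ and $(\eta_1,\dots,\eta_\ell)=(h_1,\dots,h_N,h_N,\dots,h_1)$. Define

$$u_j=e^{\eta_j},\qquad p_j=u_1\cdots u_j,\qquad S=p_\ell=e^{\Lambda}.$$

The mirrored cycle $S$ is a palindrome, so $\Lambda$ has terms only in degrees $3,5,\dots$. The partial sums $a_j=\eta_1+\dots+\eta_j$ satisfy $a_{\ell-j}=-a_j$ and $a_0=a_\ell=0$. Hence

$$\sum_{j=1}^\ell\eta_j=\sum_{j=1}^\ell a_j=\sum_{j=1}^\ell a_{j-1}=0 . \tag{3}$$

Starting the cycle just after step $j$ and omitting that step gives the positive word

$$R_j(t)=D_t(u_{j+1}\cdots u_\ell\,u_1\cdots u_{j-1})=D_t(p_j^{-1}Sp_j)\,e^{-t\eta_j}. \tag{4}$$

This is a backward step whose error is a conjugate of $D_t(S)$.

We can now run $S$ approximately backward, using $R=R_\ell(1/M)^M\cdots R_1(1/M)^M$ for an integer $M$. Moving the errors to the left gives

$$R^{-1}=\Big[\prod_{j=1}^{\ell}\prod_{k=1}^{M}q_{jk}\,D_{1/M}(S)^{-1}q_{jk}^{-1}\Big]S,\qquad q_{jk}=p_{j-1}e^{k\eta_j/M}D_{1/M}(p_j)^{-1}.$$

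By Eq. (3), the degree-one parts of the $q_{jk}$ sum to zero. Thus $\log R=-(1-\ell/M^2)\Lambda^{(3)}$ through degree four, and

$$W=R\,D_s(S),\qquad M=\lceil\sqrt\ell\,\rceil,\qquad s=(1-\ell/M^2)^{1/3} \tag{5}$$

is an explicit fourth-order sequence. Its length is $\ell M(\ell-1)+\ell=O(\chi^{5/2})$.

### C. Syncopation by reordering

When $H_B\ne0$, Eq. (2) fails. We instead make the evolution commute with a Pauli group $\mathcal G=\{g_x:x\in\mathbb F_2^r\}$, where $g_xg_y\propto g_{x+y}$. Conjugation by $g_y$ acts on the symbols as the translation $\tau_y:h_x\mapsto h_{x+y}$.

Define a *sweep* as $S_y=\prod_x e^{h_{x+y}}$, with $x$ in lexicographic order. The relative order of $h_x$ and $h_{x'}$ in $S_y$ depends on a single bit of $y$, at the first position where $x$ and $x'$ differ. Any $k+1$ labels give at most $k$ such positions. Indeed, after sorting the labels, the first difference of any pair is also the first difference of some consecutive pair.

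A low-order error term therefore depends on few bits of $y$, and a small set of translations can replace the whole group. The BCH construction supplies such sets [16]:

> For all $r,k\ge1$, there is a subspace $\mathcal C(r,k)\subseteq\mathbb F_2^r$ with at most $2(2r)^{\lfloor k/2\rfloor}$ elements whose restriction to any $k$ or fewer coordinates is uniformly distributed.

## III. Results

### A. Static crosstalk on a graph

**Theorem 1.** *For every $K$ there is a constant $C_K$ with the following property. Every graph of chromatic number $\chi$ has a sequence of length at most $C_K\chi^{m+1/2}$, uniform on each color class, such that for every static $H$,*

$$\|U(T)-I\|\le\frac{(\|H\|T)^{K+1}}{(K+1)!}.$$

*Proof.* Appendix A shows that, under Eq. (2), there is a positive word of nonzero duration and length $O(N^{m+1/2})$ that equals $1$ through degree $K$. Rescale it to duration $T$. The Dyson terms of orders $1,\dots,K$ vanish. The toggling-frame Hamiltonian has norm $\|H\|$ at all times, so the Dyson remainder obeys the stated bound. ∎

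For example, $N=16$ frames suffice when $\chi\le5$ [3]. Equation (5), with $\ell=32$, $M=6$ and $s=9^{-1/3}$, then gives fourth order in 5984 intervals on a processor of any size. Fourth-order NUDD already takes $5^6=15625$ intervals on three qubits.

The exponent in Theorem 1 is within $1/2$ of the best possible at every order.

**Theorem 2.** *For every $\chi$ there is a graph of chromatic number $\chi$ on which every order-$K$ sequence for static scalar couplings has length*

$$L\ge\frac1m\Big\lfloor\frac{\chi}{m}\Big\rfloor^{m}.$$

*For static operator-valued couplings, the bound holds on the complete graph with $\chi$ qubits.*

The proof is in Appendix B. It allows arbitrary timings and a different pulse pattern on every qubit. In particular, the linear scaling of Refs. [3, 6] cannot extend to full third order.

### B. Crosstalk with a dynamical bath

**Theorem 3.** *Let $\mathcal G$ be a Pauli group with $2^r$ elements up to phase, $r\ge1$. There is an explicit sequence of equal intervals, of length*

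$$L\le 2^{\kappa}(2r)^{(m-1)^2}\,2^r,$$

*such that, for every bounded $H$, the Magnus terms through order $K$ commute with $\mathcal G$ and those of even order vanish.*

*Proof.* Define

$$W_1=S_0,\qquad W_{k+1}=\prod_{y\in\mathcal C(r,k)}\tau_y(W_k),$$

with the factors in any order. We claim that $W_k$ is translation invariant through degree $k$. This holds for $W_1=1+\sum_xh_x+\cdots$.

Assume the claim for $W_k$, and let $E=W_k^{(k+1)}$. Through degree $k+1$, the expansion of $W_{k+1}$ consists of products of invariant terms, together with $\sum_{y\in\mathcal C(r,k)}\tau_yE$.

Fix a monomial of degree $k+1$. Its coefficient in $\tau_yW_k$ depends only on the relative order of its letters within each sweep of $\tau_yW_k$. By Sec. II C, this coefficient is a function of at most $k$ coordinates of $y$. Its average over $\mathcal C(r,k)$ therefore equals its average over $\mathbb F_2^r$. Since this holds for every monomial,

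$$\sum_{y\in\mathcal C(r,k)}\tau_yE=\frac{|\mathcal C(r,k)|}{2^r}\sum_{y\in\mathbb F_2^r}\tau_yE .$$

The right side is invariant, which proves the claim.

Now follow $W_\kappa$ by its mirror image. Mirroring commutes with translations, so the logarithm of the resulting palindrome is invariant through degree $\kappa$. Its even-degree terms vanish, and $K\le\kappa+1$. The length is $2\cdot2^r\prod_{k=1}^{\kappa-1}|\mathcal C(r,k)|$, and $\sum_{k=1}^{\kappa-1}\lfloor k/2\rfloor=(m-1)^2$. ∎

At fixed order, the cost is thus $|\mathcal G|^{1+o(1)}$, compared with $|\mathcal G|^{\log_2(K+1)}$ for NUDD.

**Corollary 3.1.** *With a dynamical bath, order $K$ is attained at the following lengths.*

*(a) If the $P_a$ are all Pauli strings on $n$ qubits, $L=O(4^nn^{(m-1)^2})$ suffices, and $L\ge4^n$ is necessary.*

*(b) If the $P_a$ are all $Z_v$ and $Z_uZ_v$ on $n\ge2$ qubits, $L=O(n^\kappa(\log n)^{(m-1)^2})$ suffices, and $L\ge\binom n\kappa/m$ is necessary.*

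*(c) If each qubit has its own independent bath, and the two-qubit couplings are scalars on a graph of maximum degree $\Delta\ge2$, then $L=O(\Delta^\kappa(\log\Delta)^{(m-1)^2})$ suffices, independently of $n$.*

*Proof.* The lower bounds are in Appendix B. For the upper bounds, it suffices that every nonidentity string that can occur in a Magnus term of order at most $\kappa$ anticommutes with some element of $\mathcal G$.

(a) Take the full Pauli group.

(b) The strings are products of at most $2\kappa$ operators $Z_v$. Take $\mathcal G=\{\prod_vX_v^{y_v}:y\in\mathcal C(n,2\kappa)\}$.

(c) Magnus terms are nested commutators, so each string is supported inside a connected set of at most $\kappa+1$ vertices. Give $X_v$ and $Z_v$ labels $\xi_v,\zeta_v\in\mathbb F_2^r$, and let $g_y$ change their signs by $(-1)^{y\cdot\xi_v}$ and $(-1)^{y\cdot\zeta_v}$. Labels add under multiplication, and we need each such string to have a nonzero label.

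Choose the labels one vertex at a time. At $v$, let $E_v$ be the set of labels of strings on earlier vertices that lie with $v$ in such a connected set, including the identity string. Then $|E_v|=O(\Delta^\kappa)$. If $2^r>2|E_v|$, we can choose $\xi_v\notin E_v$ and $\zeta_v\notin E_v\cup(E_v+\xi_v)$. Every relevant string whose last vertex is $v$ then has a nonzero label. Hence $2^r=O(\Delta^\kappa)$ suffices. ∎

## IV. Concluding Remarks

Static crosstalk of general form can be cancelled to any order at a cost that depends only on the chromatic number. Each additional pair of orders costs one more power of $\chi$, in both the construction and the lower bound. With a dynamical bath, the cost is nearly linear in the size of the decoupling group. The static assumption in Theorem 1 cannot be dropped: a common dynamical bath forces $L\ge n/2$ at third order even when $\chi=1$ (Appendix B).

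Several limitations remain. Theorems 1 and 2 differ by a factor $\sqrt\chi$. For $K\ge5$, the timings in Theorem 1 come from a fixed-point argument, and we have not estimated $C_K$. Theorem 3 improves on NUDD for large groups at fixed order, but not for a single qubit at large order. For purely static Z and ZZ terms, first-order sequences are already exact. Finally, finite pulse widths and pulse errors would have to be included before these longer sequences could be assessed on hardware.

## Appendix A: Detail on the static construction

We construct a positive word equal to $S^{-1}$, of length $O(N^{m+1/2})$. First we confine all errors to a Lie algebra whose dimension is bounded independently of $N$. Next we approximate each of its directions, with both signs, by positive words. A fixed-point argument then makes the cancellation exact. All objects are families indexed by $N$, and "bounded" means bounded uniformly in $N$.

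### 1. The error algebra

Let $\sigma=\ell^{-1/3}$. A *node* is a triple $(\theta,s,A)$, where $\theta,s\in[0,1]$ and $A$ is a Lie element with no terms below degree three. Put

$$V_j(s,A)=D_\sigma\big[D_s(p_j)^{-1}e^{A}D_s(p_j)\big].$$

Given nodes with $\theta_1\le\dots\le\theta_\mu$, insert these factors into every step of $S$ and define $F$ by

$$e^F=\prod_{j=1}^{\ell}\Big[e^{\theta_1\eta_j}V_j(s_1,A_1)\,e^{(\theta_2-\theta_1)\eta_j}\cdots V_j(s_\mu,A_\mu)\,e^{(1-\theta_\mu)\eta_j}\Big]. \tag{A1}$$

Then $F$ is a polynomial of degree at most $K$ in the node data. Setting $A_i=0$ deletes node $i$, and $F=\Lambda$ when there are no nodes.

Moving the insertions to the left gives

$$e^F=\Big[\prod_{j}\prod_i q_{ji}\,e^{D_\sigma A_i}q_{ji}^{-1}\Big]e^\Lambda,\qquad q_{ji}=p_{j-1}e^{\theta_i\eta_j}D_{\sigma s_i}(p_j)^{-1}.$$

A bracket with $\Lambda$ or with another $A$ raises the degree by at least three. Hence $A_i^{(k)}$ and $A_i^{(k-1)}$ enter $F^{(k)}$ only through

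$$\ell\sigma^kA_i^{(k)}+\sigma^{k-1}\sum_j\big[a_{j-1}+\theta_i\eta_j-\sigma s_ia_j,\;A_i^{(k-1)}\big].$$

The sum vanishes by Eq. (3). Therefore

$$F^{(k)}=\ell\sigma^k\sum_iA_i^{(k)}+F^{(k)}\Big|_{A_i\text{ truncated to degree}\le k-2},\qquad \ell\sigma^k\le1\quad(k\ge3). \tag{A2}$$

This gap of two degrees is the reason each factor of $N$ buys two orders.

Define lists $\mathcal B_k$ of degree-$k$ elements recursively, for $3\le k\le K$. The list $\mathcal B_k$ contains:

- all brackets $[b,b']$ of earlier elements whose degrees sum to $k$;
- the coefficient of each monomial of degree at most $K$ in $F^{(k)}$, taken with $K$ nodes and $A_i=\sum_{\deg b\le k-2}x_{ib}b$, and viewed as a polynomial in $(\theta,s,x)$.

The constant coefficient is $\Lambda^{(k)}$. Zeros and repetitions are kept, so the index set of $\mathcal B=\bigcup_k\mathcal B_k$ depends only on $K$. Let $\mathfrak g$ be the real span of $\mathcal B$, with norm

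$$\|A\|=\min\Big\{\sum_b|x_b|:A=\sum_bx_bb\Big\}.$$

Then $\mathfrak g$ is a graded Lie algebra with $\|[A,A']\|\le\|A\|\|A'\|$, and $\|\Lambda\|\le K$. Also $\|D_sA\|\le s^3\|A\|$ for $s\le1$.

By Eq. (A2), for $K$ nodes with arbitrary $A_i=\sum_bx_{ib}b$, the polynomial $F(\theta,s,x)$ has bounded coefficients in $\mathfrak g$. Consequently $F$, the Baker–Campbell–Hausdorff product and fixed dilations are all Lipschitz on bounded subsets of $\mathfrak g$, uniformly in $N$.

**Lemma 1.** *Start with at most $K$ nodes with bounded $A_i\in\mathfrak g$. Add $M$ nodes with $A\in\mathfrak g$ and $\|A\|\le\delta\le1/M$. Then $F$ stays in $\mathfrak g$ and changes by $O(M\delta)$.*

*Proof.* Write $F=\sum_IF_I$, where $F_I$ collects the terms involving exactly the $A_i$ with $i\in I$. It vanishes for $|I|>K$, and it is unchanged when the nodes outside $I$ are deleted. It is therefore part of the $K$-node polynomial, so $F_I\in\mathfrak g$ and $\|F_I\|=O(\prod_{i\in I}\|A_i\|)$. The sets $I$ containing a new node contribute $O(\sum_{k=1}^K(M\delta)^k)=O(M\delta)$. ∎

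### 2. Approximation by positive words

Say that a bounded family $A\in\mathfrak g$ is *reachable at cost $d$* if, for every $\epsilon>0$, there are positive words $W^\pm$ of length $O(N^d)$ with

$$\log W^\pm\in\mathfrak g,\qquad\|\log W^\pm\mp A\|\le\epsilon .$$

The constant in the length may depend on $\epsilon$, but not on $N$.

**Lemma 2.** *If finitely many families $A_i$ are reachable at cost $d$, so is any Lie polynomial $Q$ in their homogeneous parts whose coefficients are independent of $N$.*

*Proof.* Take the free Lie algebra on symbols $\alpha_{ik}$ of degree $k$, truncated above degree $K$, and put $\alpha_i=\sum_k\alpha_{ik}$. The group generated by the $e^{D_s\alpha_i}$, $s\ge0$, is path connected. By Yamabe's theorem, a path-connected subgroup of a Lie group is a connected Lie subgroup [18]. By nilpotency, it equals $\exp\mathfrak h$ for a subalgebra $\mathfrak h$.

This subalgebra contains every $D_s\alpha_i$, hence every $\alpha_{ik}$, so it is the whole algebra. Thus $e^Q$ is a finite product of factors $e^{\pm D_s\alpha_i}$, and this product does not depend on $N$. Substitute $A_i$ for $\alpha_i$, and replace each factor by $D_s(W_i^\pm)$. The error is $O(\epsilon)$ by the uniform Lipschitz bounds. ∎

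**Lemma 3.** *(i) $\Lambda$ is reachable at cost $5/2$. (ii) Take $K$ nodes with fixed rational $\theta_i$, fixed $s_i$, and $A_i$ reachable at cost $d\ge5/2$. Then $F$ is reachable at cost $d+1$.*

*Proof.* (i) The word $e^\Lambda=S$ is already positive. For the other sign, take $M\ge\sqrt{K\ell}$ and $s_0=1/(\sigma M)\le1$. Equation (4) gives

$$R_j(1/M)^{-1}=e^{\eta_j/M}\,V_j(s_0,-D_{s_0}\Lambda),\qquad\|D_{s_0}\Lambda\|\le K\ell/M^3 . \tag{A3}$$

So the word $R$ of Sec. II B equals $e^{-F}$, where $F$ has $M$ such nodes at $\theta=1/M,\dots,1$. Lemma 1 gives $\|\log R+\Lambda\|=O(\ell/M^2)$. This is below $\epsilon$ for some $M=O(\sqrt N)$, and $R$ then has length $O(N^{5/2})$.

(ii) Since $p_j^{-1}=u_{j+1}\cdots u_\ell\,S^{-1}$,

$$V_j(s_i,\pm A_i)=D_\sigma\Big[D_{s_i}(u_{j+1}\cdots u_\ell)\;\big(D_{s_i}(S)^{-1}e^{\pm A_i}\big)\;D_{s_i}(p_j)\Big].$$

The outer factors are positive. The middle factor is independent of $j$, and its logarithm is reachable at cost $d$ by (i) and Lemma 2. Fix a sign, and replace the middle factor by a positive approximant. The result is a positive word of length $O(N^d)$ that equals $V_j(s_i,\pm A_i')$ exactly. Here $A_i'\in\mathfrak g$ is independent of $j$ and as close to $A_i$ as desired. Let $F'$ be the corresponding value of $F$, which is as close to $F$ as desired.

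With the plus sign, Eq. (A1) expresses $e^{F'}$ as a positive word of length $O(N^{d+1})$.

With the minus sign, $e^{-F'}$ is a product of the positive words $V_j(s_i,-A_i')$ and of backward intervals. Choose $M$ divisible by the denominators of the $\theta_i$. Cut the backward intervals into $\ell M$ steps $e^{-\eta_j/M}$, and replace each by $R_j(1/M)$. By Eq. (A3), this adds $M$ nodes of norm at most $K\ell/M^3$ to $F'$. By Lemma 1, the change is $O(\ell/M^2)$, which is as small as desired for some $M=O(\sqrt N)$. The total length is $O(N^{d+1}+N^{5/2})=O(N^{d+1})$. ∎

**Lemma 4.** *Every $b\in\mathcal B_k$ is reachable at cost $d_k=\lceil k/2\rceil+1/2$.*

*Proof.* For $k=3,4$, the nonzero elements are homogeneous parts of $\Lambda$, so Lemmas 2 and 3(i) apply. For $k\ge5$ we use induction. Brackets are covered by Lemma 2.

By polynomial interpolation, each coefficient of $F^{(k)}$ is a linear combination of values of $F^{(k)}$ on a finite grid in $(\theta,s,x)$. The grid and weights can be chosen independently of $N$, with the $\theta_i$ rational and lying in successive disjoint subintervals of $[0,1]$. At each grid point the $A_i$ are reachable at cost $d_{k-2}$. By Lemma 3(ii), $F$ is reachable at cost $d_{k-2}+1=d_k$. Lemma 2 extracts the degree-$k$ part and forms the linear combination. ∎

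### 3. Exact cancellation

For each $N$, choose from $\mathcal B$ a basis $b_1,\dots,b_\nu$ of $\mathfrak g$ with maximal absolute determinant, and let $k_i=\deg b_i$. By Cramer's rule, every element of $\mathcal B$ has coordinates of magnitude at most one. The maximum coordinate norm $|\cdot|_\infty$ is thus equivalent to $\|\cdot\|$, uniformly in $N$.

Define $\Phi(c)=\log\prod_ie^{c_ib_i}$. Its $i$th coordinate is $c_i$ plus a polynomial, with bounded coefficients, in those $c_j$ with $k_j<k_i$. Hence $\Phi$ has a polynomial inverse with bounded degree and coefficients, and $c^0=\Phi^{-1}(-\Lambda)$ is bounded.

Let $W_i^\pm$ be the words of Lemma 4 for $b_i$, at accuracy $\epsilon$. On the cube $|c-c^0|_\infty\le1$, define

$$W(c)=\prod_iD_{|c_i|^{1/k_i}}\big(W_i^{\operatorname{sgn}c_i}\big),\qquad\Psi(c)=\Phi^{-1}(\log W(c)).$$

The $i$th factor tends to $1$ as $c_i\to0$, so $\Psi$ is continuous. The logarithm of that factor is $c_ib_i+O(\epsilon)$, so $|\Psi(c)-c|_\infty=O(\epsilon)$. Fix $\epsilon$, depending only on $K$, so that this is at most one.

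The map $c\mapsto c^0+c-\Psi(c)$ then sends the cube continuously into itself. By Brouwer's theorem it has a fixed point. There $\Psi(c)=c^0$, that is, $W(c)=S^{-1}$. The positive word $S\,W(c)$ equals $1$, has nonzero duration, and has length $O(N^{d_K})=O(N^{m+1/2})$. This completes the proof of Theorem 1. ∎

## Appendix B: Lower bounds on sequence length

Rescale time to $[0,1]$. Let $f_P(t)=\pm1$ be the sign that the Pauli string $P$ acquires in the toggling frame, so that $f_{PQ}=f_Pf_Q$. The functions that are polynomials of degree below $m$ on each of $L$ intervals form a space of dimension at most $mL$. We bound $L$ by exhibiting many independent functions in this space.

**Lemma 5.** *Suppose a sequence has order $K$ for operator-valued couplings. Let $Q_1,\dots,Q_k$, with $k\le K$, be strings of the model whose product is not proportional to $I$. The identity is allowed among them if $H_B$ is arbitrary. Then the integral of $\prod_if_{Q_i}(t_i)$ against any function of the ordering of $t_1,\dots,t_k$ vanishes.*

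*Proof.* Take $H=\sum_iQ_i\otimes(|i\rangle\langle i-1|+|i-1\rangle\langle i|)$ on a bath with basis $|0\rangle,\dots,|k\rangle$. The order-$T^k$ term of $\langle k|U(T)|0\rangle$ is

$$(-iT)^k\,Q_k\cdots Q_1\int_{t_1<\dots<t_k}\prod_jf_{Q_j}(t_j)\,dt .$$

This must be proportional to $I$, so the integral is zero. Permuting the $Q_i$ gives every other ordering. ∎

*Proof of Theorem 2.* Take the complete $\chi$-partite graph with more than $4^{\chi^m}$ qubits in each part. We may assume $L\le\chi^m$. A qubit has at most $4^L$ possible frame patterns, so each part $c$ contains two "twin" qubits with the same pattern. Let $x_c(t)$ and $z_c(t)$ be their sign functions for $X$ and $Z$.

Choose $m$ disjoint blocks of $q=\lfloor\chi/m\rfloor$ parts. For $w=(c_1,\dots,c_k)$, with $k\le m$ and $c_i$ in block $i$, define

$$\phi_{c_1}=x_{c_1},\qquad\phi_{c_1\dots c_k}(t)=x_{c_k}(t)\int_0^1\operatorname{sgn}(t-s)\,z_{c_k}(s)\,\phi_{c_1\dots c_{k-1}}(s)\,ds . \tag{B1}$$

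Let $w$ and $w'$ have length $k$ and different last entries. Realize $w$ on first twins $v_i$ and $w'$ on second twins $v_i'$. Consider the $2k-1\le K$ couplings

$$X_{v_1}Z_{v_2},\ \dots,\ X_{v_{k-1}}Z_{v_k},\quad X_{v_k}X_{v'_k},\quad Z_{v'_k}X_{v'_{k-1}},\ \dots,\ Z_{v'_2}X_{v'_1}.$$

Call them $Q_1,\dots,Q_{2k-1}$, and set $H=\sum_jJ_jQ_j$. Consecutive strings anticommute, and all other pairs commute. The coefficient of $(-iT)^{2k-1}\prod_jJ_j$ in $U(T)$ is therefore

$$Q_1\cdots Q_{2k-1}\int\prod_jf_{Q_j}(t_j)\prod_j\operatorname{sgn}(t_j-t_{j+1})\,dt=\pm\,Q_1\cdots Q_{2k-1}\int_0^1\phi_w\phi_{w'}\,dt .$$

The product of strings acts nontrivially on $v_k$, so $\phi_w$ and $\phi_{w'}$ are orthogonal.

For fixed $c_k$, the linear map in Eq. (B1) is injective: multiplying its output by $x_{c_k}$ and differentiating returns $2z_{c_k}$ times its input. By induction on $k$, the functions with a common last entry are thus independent. Those with different last entries are orthogonal, so all $q^k$ functions are independent. At $k=m$ they are piecewise polynomials of degree below $m$, which gives $q^m\le mL$.

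For operator-valued couplings, twins are unnecessary. With one qubit per part, the product of strings still acts nontrivially on $v_k$, and Lemma 5 gives the same orthogonality. ∎

*Lower bounds in Corollary 3.1.* For (a), Lemma 5 with $k=1$ shows that the $4^n$ piecewise constant functions $f_P$ are orthogonal. This recovers the standard bound $L\ge4^n$.

For (b), split each set of $\kappa$ qubits into one qubit $v$ and $m-1$ pairs, and define

$$\psi(t)=f_{Z_v}(t)\prod_{\text{pairs }\{a,b\}}\int_0^tf_{Z_aZ_b}(s)\,ds .$$

This is a piecewise polynomial of degree below $m$. It is nonzero, since it equals $\pm t^{m-1}$ near $t=0$.

For two different sets, $\int\psi\psi'\,dt$ is an integral of $\kappa$ sign functions subject to an ordering constraint. The latest time carries $Z_vZ_{v'}$, which is the identity if $v=v'$. The product of the $\kappa$ strings is $Z$ on the symmetric difference of the two sets, so Lemma 5 makes the integral zero. The $\binom n\kappa$ functions are therefore orthogonal, and $\binom n\kappa\le mL$. ∎

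Finally, apply Lemma 5 to the three strings $Z_u,Z_v,I$. It shows that the $n$ piecewise linear functions $\int_0^tf_{Z_v}(s)\,ds$ are orthogonal. A common dynamical bath therefore requires $L\ge n/2$ at third order, even on a graph with no edges.
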